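\documentclass[oneside]{amsart}
\usepackage[width=160mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{Problem*}{Problem}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\title{Closed minimal tori of Wente type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct complete minimal tori in $\bR^3$ with planar ends whose Hopf differential, like that of the Wente torus, is holomorphic on the whole torus. Under a parity condition on the ends we reduce their classification to polynomial equations and determine the examples of least absolute total curvature. As an application, every conformal torus carries a surface of the same kind with mean curvature one in $\bH^3$.
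\end{abstract}
\maketitle

\section{Introduction}

H. Hopf \cite{Hopf} showed that a constant mean curvature sphere in $\bR^3$ is round, by attaching to it a holomorphic quadratic differential, which has to vanish. On a torus this differential can be a non-zero multiple of $dz^2$. In 1986 H. Wente \cite{Wente} proved that this does happen. His tori have spherical curvature lines \cite{Abresch,Walter,WenteEnneper}. That property turned out to be special: U. Pinkall and I. Sterling \cite{PS} and A. Bobenko \cite{Bobenko} described all constant mean curvature tori, starting only from the fact that the Hopf differential is constant.

C. A. Toro Cardona \cite{Toro} recently looked for a non-compact minimal counterpart of the Wente torus. Building on \cite{WenteEnneper,FHM}, he studied a natural class of candidates with spherical curvature lines, and proved that a translational period always prevents them from closing. We ask whether the obstruction survives when only the constant Hopf differential is kept.

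\begin{Problem*}
Is there a complete non-flat minimal torus with ends in $\bR^3$, of finite total curvature, whose Hopf differential is holomorphic also at the ends?
\end{Problem*}

We call such a surface a \emph{minimal torus of Wente type}. It has no umbilics, and its curvature lines are two orthogonal linear foliations of a flat torus. Hopf's argument excludes the same phenomenon in genus zero. We say that an immersion is \emph{primitive} if it does not factor through a holomorphic map of degree greater than one. This rules out, in particular, branched covers of minimal spheres. The answer to the problem is affirmative.

\begin{Main}[Theorem \ref{hexagonal}, Corollary \ref{hexprimitive}]\label{A}
There are infinitely many pairwise non-homothetic primitive minimal tori of Wente type. They can be taken with hexagonal conformal type, with zero flux, and with all curvature lines closed in the compact torus.
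\end{Main}

The Gauss map $g$ of a minimal torus of Wente type is the quotient of two solutions of an equation $y''=Uy$, where $U$ is an elliptic function with double poles at the ends. We call the torus \emph{odd} if a fundamental cell of $U$ contains an odd number of ends of even multiplicity. For odd tori the global period problem disappears. What remains is a condition on one explicit polynomial at each end, the \emph{obstruction polynomial} of Definition \ref{obstruction}.

\begin{Main}[Theorems \ref{closing} and \ref{algebraic}]\label{B}
An odd potential $U$ comes from a minimal torus of Wente type if and only if all its obstruction polynomials vanish to second order at $0$. In that case the whole associate family closes. For prescribed multiplicities of the ends there are only finitely many conformal types of odd tori, and their $j$-invariants are algebraic numbers.
\end{Main}

\begin{Main}[Theorem \ref{least}]\label{C}
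A primitive odd minimal torus of Wente type satisfies $\int |K|\geq 56\pi$. Equality is attained by exactly one surface, up to similarities, passage to associate surfaces and Goursat transformations. It has eight ends.
\end{Main}

The extremal potential belongs to an explicit family. The other members of the family close up in hyperbolic space, and their conformal types exhaust the moduli space.

\begin{Main}[Theorem \ref{bryant}]\label{D}
Every compact Riemann surface of genus one, punctured at eight suitable points, admits a primitive complete conformal immersion into $\bH^3$ with mean curvature one and finite total curvature, whose Hopf differential is a non-zero multiple of $dz^2$.
\end{Main}

These results have two limitations. We do not address the problem about spherical curvature lines posed in \cite{Toro}. Also, an odd torus always has an end of even multiplicity, and we do not know whether a minimal torus of Wente type can have all its ends embedded. The surfaces of \cite{Toro} have embedded ends, and correspond to the potentials $U=2\wp+B$, which are not odd.

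Minimal tori with embedded planar ends were constructed by C. Costa \cite{Costa} and by R. Kusner and N. Schmitt \cite{KS}, and were related to elliptic solitons by C. Bohle and I. Taimanov \cite{BT}. In those works the Hopf differential is allowed to have poles at the ends. To our knowledge, no primitive example without such poles was known.

Several ingredients of our proofs are classical. The description of surfaces with planar ends by a Gauss map and a quadratic differential, with the residue condition of Lemma \ref{weierstrass}, is due to N. Ejiri and M. Kotani \cite{EK} and to S. Montiel and A. Ros \cite{MR}. The Klein four-group of Lemma \ref{klein} goes back to Brioschi and Halphen in the case of the Lam\'e equation, see \cite{CLW}; for equations with several poles see \cite{CWW}. The passage to $\bH^3$ follows R. Bryant \cite{Bryant} and M. Umehara and K. Yamada \cite{UY}.

The plan of the article is the following. In Section \ref{S2} we translate the geometry into the equation $y''=Uy$. In Section \ref{S3} we solve the period problem for odd potentials and construct the hexagonal examples. In Section \ref{S4} we decide which of the resulting surfaces are primitive. In Section \ref{S5} we prove Theorem \ref{C}, and in Section \ref{S6} we prove Theorem \ref{D}. The Appendix contains a Laurent expansion used in both.

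\section{Geometrical considerations}\label{S2}

For a non-constant meromorphic function $g$ on $\bC$, consider the Weierstrass data
\begin{equation}\label{Phi}
\Phi_g=\left(\frac{1-g^2}{2},\ \frac{i(1+g^2)}{2},\ g\right)\frac{dz}{g'}.
\end{equation}
We write $m_p$ for the local degree of $g$ at $p$.

\begin{lema}[{\textit{Cf.} \cite{EK,MR}}]\label{weierstrass}
The minimal tori of Wente type on $\bC/\Lambda$ are exactly the maps
\[
\Psi=\re\int c\,\Phi_g ,
\]
where $c\in\bC^*$, $g$ is a non-constant $\Lambda$-periodic meromorphic function, and $c\,\Phi_g$ has no real periods. The ends are the critical points of $g$. At each of them $m_p\geq3$ and $\Res_p\Phi_g=0$, and the end is planar of multiplicity $m_p-2$.
\end{lema}

\begin{proof}
By Osserman's theorem \cite{Osserman}, the Weierstrass pair $(g,\eta)$ of a complete minimal torus of finite total curvature is meromorphic on $\bC/\Lambda$. Up to a fixed factor the Hopf differential is $\eta\,dg$. It is holomorphic and non-zero precisely when $\eta=c\,dz/g'$ with $c\neq0$. The line element is then
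\[
\frac{|c|\,(1+|g|^2)}{2|g'|}\,|dz|.
\]
This is regular where $m_p=1$, and comparable to $|z-p|^{1-m_p}|dz|$ near a critical point $p$. So it is a complete metric exactly on the complement of the critical set.

At a critical point, rotate the surface so that $g(p)=0$. Then $\Phi_g-\frac12(1,i,0)\,dz/g'$ is holomorphic at $p$. Hence the real period around $p$ vanishes if and only if $\Res_p dz/g'=0$, which excludes $m_p=2$. The third coordinate is bounded near $p$, and $dz/g'$ has a pole of order $m_p-1$. This describes the end.
\end{proof}

The local functions $y_2=(g')^{-1/2}$ and $y_1=gy_2$ satisfy $y_1'y_2-y_1y_2'=1$ and solve
\begin{equation}\label{hill}
y''=Uy,\qquad U=-\tfrac12\{g,z\},
\end{equation}
where $\{g,z\}$ is the Schwarzian derivative. In terms of them
\begin{equation}\label{squares}
\Phi_g=\left(\tfrac12(y_2^2-y_1^2),\ \tfrac i2(y_2^2+y_1^2),\ y_1y_2\right)dz.
\end{equation}
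The function $U$ determines $g$ up to a M\"obius transformation. Such a transformation changes $\Phi_g$ by an element of $SO(3,\bC)$, which is called a \emph{Goursat transformation}. The poles of $U$ are the critical points of $g$.

\begin{defn}\label{obstruction}
A \emph{potential} is a non-constant elliptic function $U$ whose expansion at each pole $p$ has the form
\begin{equation}\label{laurent}
U(p+z)=\frac{m^2-1}{4z^2}+\frac az+u_0+u_1z+u_2z^2+\cdots,\qquad m=m_p\in\{3,4,5,\dots\}.
\end{equation}
It is \emph{odd} if the number of poles with $m_p$ even, modulo the lattice $L$ of all periods of $U$, is odd.

Put $c_{-1}=0$, $c_0=1$, and define polynomials in $\lambda$ by
\begin{equation}\label{recursion}
k(k-m)\,c_k=a\,c_{k-1}+\lambda\,c_{k-2}+\sum_{l=0}^{k-2}u_l\,c_{k-2-l},\qquad 1\leq k<m .
\end{equation}
The \emph{obstruction polynomial} $P_p(\lambda)$ is the right hand side of \eqref{recursion} for $k=m$.
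\end{defn}

By Lemma \ref{weierstrass}, formula \eqref{hill} assigns a potential to every minimal torus of Wente type. We call the torus odd if its potential is odd.

\begin{lema}\label{local}
Let $p$ be a pole of a potential $U$, and let $g$ be a quotient of two independent solutions of $y''=Uy$. Then $g$ is meromorphic at $p$ if and only if $P_p(0)=0$. In that case the monodromy of the equation around $p$ is $(-1)^{m_p-1}I$, the local degree of $g$ is $m_p$, and
\[
\Res_p\Phi_g=0\iff P_p'(0)=0.
\]
\end{lema}

\begin{proof}
Take $p=0$. The exponents are $(1\pm m)/2$, and \eqref{recursion} is the Frobenius recursion of $y''=(U+\lambda)y$ for the smaller one. So $P_p(0)=0$ is the condition for the absence of logarithms. This gives all the claims except the last.

The truncated series $y_\lambda=z^{(1-m)/2}\sum_{k<m}c_k(\lambda)z^k$ satisfies
\[
y_\lambda''-(U+\lambda)y_\lambda=-P_p(\lambda)\,z^{(m-3)/2}+O\big(z^{(m-1)/2}\big).
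\]
Let $y$ and $\dot y$ be $y_\lambda$ and $\partial_\lambda y_\lambda$ at $\lambda=0$. Since $P_p(0)=0$,
\[
(\dot y'y-\dot y\,y')'=y^2-\frac{P_p'(0)}{z}+O(1).
\]
The left side is the derivative of a meromorphic function, so $\Res_0y^2dz=P_p'(0)$. The equation has a basis of solutions $y_-=y+O(z^{(m+1)/2})$ and $y_+=O(z^{(m+1)/2})$. The functions $y_-^2-y^2$, $y_-y_+$ and $y_+^2$ are holomorphic at $0$, and the claim follows from \eqref{squares}.
\end{proof}

\begin{lema}[{\textit{Cf.} \cite{CLW}}]\label{klein}
Let $U$ be an odd potential with period lattice $L=\bZ\omega_1+\bZ\omega_2$, and suppose that $P_p(0)=0$ at every pole. Then there is a meromorphic function $g$ on $\bC$ with $U=-\frac12\{g,z\}$ and
\begin{equation}\label{holonomy}
g(z+\omega_1)=-g(z),\qquad g(z+\omega_2)=\frac1{g(z)}.
\end{equation}
The period lattice of $g$ is $2L$.
\end{lema}

\begin{proof}
By Lemma \ref{local}, every quotient of independent solutions is meromorphic on $\bC$. Let $M_1,M_2\in SL(2,\bC)$ be the monodromies along the sides of a fundamental parallelogram. Their commutator is the product of the local monodromies, which is $-I$ because $U$ is odd. So $M_1M_2=-M_2M_1$. It follows that $M_1$ has eigenvalues $\pm i$ and that $M_2$ exchanges its eigenlines. A suitably scaled eigenbasis gives \eqref{holonomy}. A period of $g$ is a period of $U$, so the last claim follows from \eqref{holonomy}.
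\end{proof}

\section{Construction}\label{S3}

\begin{thm}\label{closing}
An odd potential $U$ with period lattice $L$ is the potential of a minimal torus of Wente type if and only if
\begin{equation}\label{double}
P_p(0)=P_p'(0)=0\qquad\text{at every pole }p.
\end{equation}
If \eqref{double} holds and $g$ is as in Lemma \ref{klein}, then $\Phi_g=dZ$ for a meromorphic map $Z$ from $\bC/2L$ to $\bC^3$. Up to translations, the minimal tori of Wente type with potential $U$ are the maps
\[
\re(c\,RZ),\qquad c\in\bC^*,\quad R\in SO(3,\bC),
\]
considered on $\bC/\Lambda$ for a sublattice $\Lambda\subset2L$. They have zero flux, and on $\bC/2L$ their total curvature is
\begin{equation}\label{curvature}
-8\pi\sum_{p\in\bC/L}(m_p-1).
\end{equation}
\end{thm}

\begin{proof}
Condition \eqref{double} is necessary by Lemmas \ref{weierstrass} and \ref{local}. Suppose that it holds. Then $\Phi_g=(\Phi_1,\Phi_2,\Phi_3)$ has no residues, so its periods depend only on homology classes in the closed torus $\bC/2L$. By \eqref{Phi} and \eqref{holonomy}, the translations by $\omega_1$ and $\omega_2$ pull $\Phi_g$ back to
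\begin{equation}\label{signs}
(-\Phi_1,-\Phi_2,\Phi_3)\qquad\text{and}\qquad(\Phi_1,-\Phi_2,-\Phi_3).
\end{equation}
Thus each component changes sign under some translation. Translations act trivially on the homology of the torus, so every period equals its own negative. Hence $\Phi_g$ is exact.

Any other function with the same Schwarzian derivative is a M\"obius transform of $g$, and also has period lattice $2L$. Lemma \ref{weierstrass} now gives the list of surfaces. On $\bC/2L$ the Riemann--Hurwitz formula reads $2\deg g=4\sum(m_p-1)$, and the total curvature is $-4\pi\deg g$.
\end{proof}

\begin{thm}\label{algebraic}
Odd minimal tori of Wente type whose ends have prescribed multiplicities have only finitely many conformal types. The $j$-invariant of each of them is algebraic.
\end{thm}

\begin{proof}
The number of ends bounds the index of $\Lambda$ in $L$, and isogenies preserve the algebraicity of $j$. So it is enough to prove both claims for $\bC/L$, when the numbers $m_1,\dots,m_n$ at the poles $p_1=0,p_2,\dots,p_n$ of $U$ in $\bC/L$ are fixed.

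Consider the data formed by a smooth Weierstrass cubic, the points $p_k$ on it, and a rational function $U$ with the prescribed leading terms at these points and no other poles. They form an algebraic variety over $\bQ$, on which the coefficients in \eqref{laurent} are regular functions. So \eqref{double} defines a subvariety $V$ over $\bQ$. We claim that $j$ is constant along every holomorphic arc in $V$. Then $j(V)$ is a finite set invariant under all automorphisms of the field $\bC$, which proves the theorem.

Along an arc with parameter $t$, choose generators $\omega_1(t),\omega_2(t)$ of the lattice of the cubic. The proof of Lemma \ref{klein} gives functions $g_t$ satisfying \eqref{holonomy} and depending holomorphically on $t$. Denote $t$-derivatives by a dot, and put $\xi=\dot g/g'$. Differentiating \eqref{holonomy} gives
\[
\xi(z+\omega_k)=\xi(z)-\dot\omega_k,\qquad k=1,2 .
\]
The function $\xi$ is unchanged when $g_t$ is composed with a fixed M\"obius transformation, and it is holomorphic away from the critical points. Near a critical point $p(t)$ we may therefore write $g_t=b(t)+(z-p(t))^mh_t(z)$ with $h_t$ holomorphic and non-zero. Then $\xi-\dot b/g'$ is holomorphic at $p$. Since $\Phi_g$ has no residue there, $\Res_p\xi\,dz=0$. Integrating $\xi\,dz$ around a fundamental parallelogram yields $\dot\omega_1\omega_2-\dot\omega_2\omega_1=0$. So $\omega_2/\omega_1$ is constant.
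\end{proof}

We now produce solutions of \eqref{double}. Let $\epsilon=e^{2\pi i/3}$ and $L=\bZ+\bZ\epsilon$, and let $\wp$ be the Weierstrass function of $L$. The fixed points of $z\mapsto\epsilon z$ on $\bC/L$ are
\[
p_1=0,\qquad p_2=\frac{1-\epsilon}{3},\qquad p_3=-p_2 .
\]

\begin{thm}\label{hexagonal}
Let $m_1,m_2,m_3$ be distinct positive integers, all congruent to $1$ modulo $3$, whose sum is even. Then
\[
U(z)=\sum_{k=1}^3\frac{m_k^2-1}{4}\,\wp(z-p_k)
\]
is an odd potential with period lattice $L$ that satisfies \eqref{double}. The minimal torus of Wente type $\re Z$ on $\bC/2L$ has total curvature $-8\pi(m_1+m_2+m_3-3)$, and all its curvature lines are closed in $\bC/2L$.
\end{thm}

\begin{proof}
If $m_k=1$, then $p_k$ is not a pole. Since the $m_k$ are distinct, the period lattice is $L$. Since their sum is even, one or three of them are even. So $U$ is an odd potential.

From $\wp(\epsilon z)=\epsilon^{-2}\wp(z)$ we get $U(p_k+\epsilon z)=\epsilon^{-2}U(p_k+z)$. Hence in \eqref{laurent} we have $a=0$, and $u_l=0$ unless $l+2\equiv0\pmod 3$. By induction, the right side of \eqref{recursion} contains $\lambda^r$ only if $2r\equiv k\pmod3$. For $k=m\equiv1\pmod3$ this forces $r\equiv2\pmod3$. So $\lambda^2$ divides every obstruction polynomial, and Theorem \ref{closing} applies.

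The Hopf differential of $\re Z$ is a real multiple of $dz^2$. Its curvature lines are therefore the horizontal and the vertical lines, which close because $2$ and $2\sqrt3\,i$ belong to $2L$.
\end{proof}

The first case is $(m_1,m_2,m_3)=(1,4,7)$. It has four ends of multiplicity $2$, four ends of multiplicity $5$, and total curvature $-72\pi$.

\section{Symmetry analysis}\label{S4}

We call a potential \emph{centrally symmetric} if $U(z_0-z)=U(z)$ for some $z_0\in\bC$.

\begin{thm}\label{primitive}
An odd minimal torus of Wente type on $\bC/\Lambda$ is primitive if and only if $\Lambda=2L$ and its potential is not centrally symmetric.
\end{thm}

\begin{proof}
By Theorem \ref{closing} we may assume that $\Lambda=2L$. Suppose that $\Psi$ factors through a holomorphic map of degree greater than one. Then $\Psi\circ f=\Psi$ for a local biholomorphism $f$ of the torus other than the identity. As $f$ preserves the Hopf differential, it lifts to $z\mapsto\pm z+z_0$. As it preserves the Gauss map, $g(\pm z+z_0)=g(z)$ on all of $\bC$. The positive sign would give $z_0\in2L$ and $f=\mathrm{id}$. So the sign is negative, and $U$ is centrally symmetric.

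Conversely, a central symmetry of $U$ induces an involution of $\bC/L$ that permutes the poles with $m_p$ even. Their number is odd, so it fixes one of them, which we take as the origin. Then $U$ is even, and $g(-z)=M(g(z))$ for a M\"obius transformation $M$ with $M^2=\mathrm{id}$. This transformation fixes $g(0)$ with multiplier $(-1)^{m_0}=1$, so it is the identity. Hence $g$ is even, and $\Phi_g$ is invariant under $z\mapsto-z$. The difference $\Psi(-z)-\Psi(z)$ is constant and odd, so it vanishes. Thus $\Psi$ is a double cover of a minimal sphere.
\end{proof}

\begin{cor}\label{hexprimitive}
The tori of Theorem \ref{hexagonal} are primitive. Each is invariant under the half-turns about three mutually orthogonal axes.
\end{cor}

\begin{proof}
At least two of the points $p_k$ are poles. A central symmetry would fix both in $\bC/L$, because the $m_k$ are distinct. This is impossible, since their difference has order three.

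By \eqref{signs}, the group $L/2L$ acts on the surface by rigid motions whose linear parts are the identity and the half-turns about the coordinate axes. A finite group of rigid motions has a fixed point.
\end{proof}

The total curvatures in Theorem \ref{hexagonal} are unbounded, so Theorem \ref{A} follows.

\section{Least total curvature}\label{S5}

For $X\in\bC$ define
\begin{equation}\label{family}
\begin{gathered}
Y=4X-\tfrac{46}{3},\qquad g_2=-6X^2+148X-\tfrac{1066}{3},\\
g_3=4X^3-g_2X-Y^2=10X^3-164X^2+478X-\tfrac{2116}{9},\\
\Delta=g_2^3-27g_3^2,\qquad q=207X^2-1074X+1667 .
\end{gathered}
\end{equation}
When $\Delta(X)\neq0$, let $L$ be the lattice with invariants $g_2,g_3$, and let $p$ satisfy $\wp(p)=X$, $\wp'(p)=Y$. Put
\[
U_X(z)=\tfrac{15}{4}\wp(z)+6\wp(z-p)+6\big(\zeta(z)-\zeta(z-p)-\zeta(p)\big)+20-6X .
\]
This is an odd potential with period lattice $L$, with $m_0=4$ and $m_p=5$. A central symmetry would fix both poles and force their residues to vanish. So $U_X+\lambda$ is not centrally symmetric for any constant $\lambda$. The next statement is proved in the Appendix.

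\begin{prop}\label{computation}
The obstruction polynomials of $U_X$ are
\[
P_0(\lambda)=\tfrac18\big(q(X)-2\lambda^2\big),\qquad P_p(\lambda)=\tfrac13\big(q(X)-2\lambda^2\big).
\]
Conversely, consider a potential with exactly two poles in $\bC/L$, with $m=4$ and $m=5$, which satisfies \eqref{double} and is not centrally symmetric. After an affine change of $z$ it equals $U_X$, for a unique root $X$ of $q$.
\end{prop}

Here $U\,dz^2$ transforms as a quadratic differential. The roots of $q$ are
\[
X_\pm=\frac{179\pm30\sqrt{-7}}{69}.
\]

\begin{lema}\label{gauss}
None of the polynomials $g_2$, $g_3$, $\Delta$ and $W=3g_2'g_3-2g_2g_3'$ vanishes at $X_\pm$. Moreover, $g_2$ and $g_3$ have no common root.
\end{lema}

\begin{proof}
The four polynomials have coefficients in $\bZ[\frac13]$, and their leading terms are $-6X^2$, $10X^3$, $-2916X^6$ and $-2472X^3$. These leading coefficients are prime to $23$. The polynomial $q$ is primitive and irreducible, with leading coefficient $9\cdot23$. By Gauss's lemma it divides none of the four.

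Likewise $-\frac32g_2=9X^2-222X+533$ is primitive and irreducible, and $533$ does not divide the constant term $-2116$ of $9g_3$.
\end{proof}

\begin{thm}\label{least}
A primitive odd minimal torus of Wente type satisfies $\int|K|\geq56\pi$. Equality holds exactly for the tori on $\bC/2L$ with potential $U_{X_+}$ or $U_{X_-}$. These two families are mirror images of each other. Their members have four ends of multiplicity $2$ and four ends of multiplicity $3$.
\end{thm}

\begin{proof}
By Theorem \ref{primitive}, the torus is $\bC/2L$ and $U$ is not centrally symmetric. Suppose that $\int|K|\leq56\pi$. By \eqref{curvature}, $\sum(m_p-1)\leq7$, and this sum is odd. The possible lists of the numbers $m_p$ are
\[
(4),\quad(6),\quad(8),\quad(4,3),\quad(6,3),\quad(4,3,3),\quad(4,5).
\]
Place the pole with $m_p$ even at the origin. We show that $U$ is an even function in all cases but the last.

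With one pole, $U$ is a multiple of $\wp$ plus a constant. At a pole with $m=3$, the recursion gives $P(\lambda)=\frac14a^3-a(u_0+\lambda)+u_1$, so \eqref{double} means $a=u_1=0$. In the cases $(4,3)$, $(6,3)$ and $(4,3,3)$, the residue theorem then shows that $U$ has no residues at all. In the first two, the equation $u_1=0$ at the second pole $p$ reads $\wp'(p)=0$. So $p$ is a half-period and $U$ is even.

In the case $(4,3,3)$, with further poles $p$ and $p'$, the equations $u_1=0$ are
\[
\tfrac{15}{4}\wp'(p)+2\wp'(p-p')=0,\qquad \tfrac{15}{4}\wp'(p')-2\wp'(p-p')=0 .
\]
So $\wp'$ takes the same value $b$ at $p$ and at $-p'$. If $p=-p'$ in $\bC/L$, then $U$ is even. Otherwise the third zero of $\wp'-b$ is $p'-p$, by Abel's theorem. The first equation becomes $\frac74b=0$. So $p$ and $p'$ are half-periods, and again $U$ is even.

Only $(4,5)$ remains, and Proposition \ref{computation} leaves the potentials $U_{X_\pm}$. They exist by Lemma \ref{gauss}, and they give primitive tori with $\int|K|=56\pi$ by Theorems \ref{closing} and \ref{primitive}. They are exchanged by $U(z)\mapsto\overline{U(\bar z)}$, which corresponds to a reflection of $\bR^3$.
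\end{proof}

\section{Application}\label{S6}

We identify $\bH^3$ with $\{FF^*:F\in SL(2,\bC)\}$ and use Bryant's representation \cite{Bryant,UY} in the following form. Let $F$ be a holomorphic immersion into $SL(2,\bC)$ with
\[
F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\eta .
\]
Then $FF^*$ is a conformal immersion of mean curvature one, with line element $(1+|g|^2)|\eta|$ and Hopf differential $\eta\,dg$. Its hyperbolic Gauss map is the image line of the rank one matrix $dF\,F^{-1}$.

\begin{thm}\label{bryant}
For each $X$ with $\Delta(X)\,q(X)\neq0$, the torus $\bC/2L$ punctured at the eight poles of $U_X$ admits a primitive complete conformal immersion into $\bH^3$ of mean curvature one. Its total curvature is $-56\pi$, and its Hopf differential is a non-zero multiple of $dz^2$. Every conformal type of torus occurs for some such $X$.
\end{thm}

\begin{proof}
Choose $\delta\neq0$ with $2\delta^2=q(X)$. By Proposition \ref{computation}, Lemma \ref{klein} applies to both potentials $U_X\pm\delta$. It gives functions $g_\pm$ with period lattice $2L$, of degree $14$ on $\bC/2L$. Let $N_\pm$ be the matrix with rows $(y_1,y_1')$ and $(y_2,y_2')$, formed from $g_\pm$ as in Section \ref{S2}. It is well defined up to sign on the punctured torus, has determinant $-1$, and satisfies
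\[
N_\pm'=N_\pm\begin{pmatrix}0&U_X\pm\delta\\1&0\end{pmatrix}.
\]
So $F=N_+N_-^{-1}$ takes values in $SL(2,\bC)$, the map $FF^*$ is single-valued, and
\[
F^{-1}dF=N_-\begin{pmatrix}0&2\delta\\0&0\end{pmatrix}N_-^{-1}\,dz
=\begin{pmatrix}g_-&-g_-^2\\1&-g_-\end{pmatrix}\frac{2\delta\,dz}{g_-'} .
\]
The Hopf differential is $2\delta\,dz^2$. The metric is complete as in Lemma \ref{weierstrass}, and its total curvature is $-4\pi\deg g_-$. The same computation for $dF\,F^{-1}$ shows that the hyperbolic Gauss map is $g_+$. The first paragraph of the proof of Theorem \ref{primitive}, applied to $g_+$, shows that the immersion is primitive.

The $j$-invariant of $\bC/2L$ is $j(X)=1728\,g_2^3/\Delta$. By Lemma \ref{gauss} this rational function has degree six. It is finite at $X=\infty$, and its derivative is a non-zero multiple of $g_2^2g_3W/\Delta^2$. This expression does not vanish at $X_\pm$, and has order exactly $X^{-2}$ at infinity. So $j$ is unramified at $X_+$, $X_-$ and $\infty$. Hence the fibre over any finite value contains a point different from these three, and at that point $\Delta\,q\neq0$.
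\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{computation}]
For $m=4$ and $m=5$ respectively, the recursion \eqref{recursion} gives
\begin{align*}
P(0)&=-\tfrac1{36}a^4+\tfrac5{18}a^2u_0-\tfrac14u_0^2-\tfrac23au_1+u_2,\\
P(0)&=\tfrac1{576}a^5-\tfrac5{144}a^3u_0+\tfrac19au_0^2+\tfrac7{48}a^2u_1-\tfrac13u_0u_1-\tfrac12au_2+u_3 .
\end{align*}
One obtains $P(\lambda)$ by replacing $u_0$ with $u_0+\lambda$. After a translation, a potential with two poles of these types is
\[
U=\tfrac{15}{4}\wp(z)+6\wp(z-p)+A\big(\zeta(z)-\zeta(z-p)-\zeta(p)\big)+B .
\]
For the moment let $g_2$, $X=\wp(p)$ and $Y=\wp'(p)$ be arbitrary. At $z=0$ the coefficients in \eqref{laurent} are
\[
a=A,\quad u_0=B+6X,\quad u_1=AX-6Y,\quad u_2=18X^2-\tfrac{21}{16}g_2-\tfrac12AY .
\]
At $z=p$ they are
\begin{gather*}
a=-A,\qquad u_0=B+\tfrac{15}4X,\qquad u_1=\tfrac{15}4Y-AX,\\
u_2=\tfrac{45}4X^2-\tfrac{51}{80}g_2-\tfrac12AY,\qquad u_3=\tfrac{15}2XY-AX^2+\tfrac1{10}Ag_2 .
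\end{gather*}

If $A=0$, then $P_p'(0)=0$ forces $Y=0$, and $U$ is even. Otherwise exactly one rescaling of $z$ makes $A=6$. The equations $P_0'(0)=P_p'(0)=0$ are then equivalent to
\[
B=20-6X,\qquad Y=4X-\tfrac{46}3 .
\]
With these values,
\begin{align*}
P_0(\lambda)&=18X^2+60X-258-\tfrac{21}{16}g_2-\tfrac14\lambda^2,\\
P_p(\lambda)&=\tfrac{489}{8}X^2-\tfrac{655}{4}X+\tfrac{2143}{24}-\tfrac{21}{16}g_2-\tfrac23\lambda^2 .
\end{align*}
Substituting $g_2$ from \eqref{family} proves the first assertion.

For arbitrary $g_2$ we have $P_p(0)-P_0(0)=\frac5{24}q(X)$. So \eqref{double} forces $q(X)=0$. The equation $P_0(0)=0$ then determines $g_2$, which by the first assertion must be the value in \eqref{family}. Finally $g_3$ is determined by $Y^2=4X^3-g_2X-g_3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abresch} U. Abresch, \emph{Constant mean curvature tori in terms of elliptic functions}, J. Reine Angew. Math. 374 (1987).
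\bibitem{Bobenko} A. I. Bobenko, \emph{All constant mean curvature tori in $\bR^3$, $S^3$, $H^3$ in terms of theta-functions}, Math. Ann. 290 (1991).
\bibitem{BT} C. Bohle and I. A. Taimanov, \emph{Euclidean minimal tori with planar ends and elliptic solitons}, arXiv:1212.5138.
\bibitem{Bryant} R. Bryant, \emph{Surfaces of mean curvature one in hyperbolic space}, Ast\'erisque 154--155 (1987).
\bibitem{CLW} C.-L. Chai, C.-S. Lin and C.-L. Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: I}, Camb. J. Math. 3 (2015).
\bibitem{CWW} Y.-C. Chou, C.-L. Wang and P.-S. Wu, \emph{A theory of generalized Lam\'e curves}, arXiv:2604.21880.
\bibitem{Costa} C. J. Costa, \emph{Complete minimal surfaces in $\bR^3$ of genus one and four planar embedded ends}, Proc. Amer. Math. Soc. 119 (1993).
\bibitem{EK} N. Ejiri and M. Kotani, \emph{Index and flat ends of minimal surfaces}, Tokyo J. Math. 16 (1993).
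\bibitem{FHM} I. Fern\'andez, L. Hauswirth and P. Mira, \emph{Free boundary minimal annuli immersed in the unit ball}, arXiv:2208.14998.
\bibitem{Hopf} H. Hopf, \emph{Differential Geometry in the Large}, Lecture Notes in Math. 1000, Springer, 1983.
\bibitem{KS} R. Kusner and N. Schmitt, \emph{The spinor representation of surfaces in space}, arXiv:dg-ga/9610005.
\bibitem{MR} S. Montiel and A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, in Lecture Notes in Math. 1481, Springer, 1991.
\bibitem{Osserman} R. Osserman, \emph{A Survey of Minimal Surfaces}, Dover, 1986.
\bibitem{PS} U. Pinkall and I. Sterling, \emph{On the classification of constant mean curvature tori}, Ann. of Math. 130 (1989).
\bibitem{Toro} C. A. Toro Cardona, \emph{Singly periodic minimal Wente torus with ends}, arXiv:2607.17379.
\bibitem{UY} M. Umehara and K. Yamada, \emph{Complete surfaces of constant mean curvature $1$ in the hyperbolic $3$-space}, Ann. of Math. 137 (1993).
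\bibitem{Walter} R. Walter, \emph{Explicit examples to the $H$-problem of Heinz Hopf}, Geom. Dedicata 23 (1987).
\bibitem{Wente} H. C. Wente, \emph{Counterexample to a conjecture of H. Hopf}, Pacific J. Math. 121 (1986).
\bibitem{WenteEnneper} H. C. Wente, \emph{Constant mean curvature immersions of Enneper type}, Mem. Amer. Math. Soc. 100 (1992).
\end{thebibliography}

\end{document}
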